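\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of exponential mixing for\\ time-inhomogeneous diffusions with killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Moral and Villemonais proved that an elliptic diffusion with time-periodic Lipschitz coefficients, killed at the boundary of a bounded smooth domain and at a bounded rate inside it, forgets its initial law exponentially fast when conditioned to survive. We give a short proof which uses only basic stochastic calculus. Earlier proofs control the decay of the survival probability at every time step. We observe that it is enough to control half of the steps, and that this follows by counting. Neither the periodicity nor the additional regularity of the diffusion matrix near the boundary is needed.
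\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\geq1$, be a bounded domain (a connected open set) with $C^2$ boundary, and let $B$ be a $d$-dimensional Brownian motion. Given $s\geq 0$ and $x\in D$, we run the diffusion
\begin{equation}
\label{eq:sde}
dZ_t=\sigma(t,Z_t)\,dB_t+b(t,Z_t)\,dt,\qquad Z_s=x,
\end{equation}
until its exit time $\tau$ from $D$ (hard killing), and we also kill it at rate $\kappa(t,Z_t)\geq0$ (soft killing). The killed process is described by the operators
\[
Q_{s,t}f(x)=\E\Big[f(Z_t)\,e^{-\int_s^t\kappa(u,Z_u)\,du}\,\1_{t<\tau}\Big],\qquad 0\leq s\leq t,
\]
acting on bounded Borel functions on $D$. They are positive, and they satisfy $Q_{s,t}\1_D\leq 1$ and $Q_{s,u}Q_{u,t}=Q_{s,t}$. If the process has law $\mu$ at time $s$, its law at time $t$ given survival is $\mu Q_{s,t}/\mu Q_{s,t}\1_D$.

The main theorem of Del Moral and Villemonais~\cite[Theorem~1]{DMV} states that, for time-periodic coefficients, this conditional law forgets $\mu$ exponentially fast in total variation, uniformly in $\mu$. The aim of this note is to give a simpler proof.

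\medskip\noindent
The difficulty is that smoothing estimates for $Q_{s,t}f$ are relative to $\|f\|_\infty$, whereas conditioning divides by a survival probability which may be much smaller. In~\cite{DMV} the gap is closed by an inequality of backward Harnack type,
\begin{equation}
\label{eq:harnack}
\|Q_{s+\Pi,t}\1_D\|_\infty\leq C\,\|Q_{s,t}\1_D\|_\infty\qquad\text{for all }s\geq0\text{ and }t\geq s+\Pi+1,
\end{equation}
where $\Pi$ is the period. It is derived from periodicity and from a tightness theorem~\cite{V}, itself proved with Fleming--Viot particle systems. It is then combined with the gradient estimate of Priola and Wang~\cite{PW} to build minorizing measures for the process conditioned to survive up to a distant horizon. The authors ask whether periodicity can be removed.

For time-homogeneous diffusions, Champagnat, Coulibaly-Pasquier and Villemonais~\cite{CCV} gave a proof without particle systems. It still relies on~\cite{PW}, and it uses homogeneity to prove~\eqref{eq:harnack} before checking the criterion of~\cite{CV16}. A time-inhomogeneous version of that criterion is given in~\cite{CV18}, with an application to non-periodic diffusions in dimension one. On the analytic side, H\'uska, Pol\'a\v{c}ik and Safonov~\cite{HPS} and H\'uska~\cite{Hu} proved the closely related property of exponential separation for parabolic equations with rough, non-periodic coefficients, by means of Harnack inequalities. In view of these works, the contribution of this note lies in the proof rather than in the removal of periodicity.

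\medskip\noindent
Our proof bypasses~\eqref{eq:harnack}. The quantity $\|Q_{s,t}\1_D\|_\infty$ decreases as $s$ moves back from $t$, but at most exponentially fast. Hence, in at least half of the time steps, it loses no more than a fixed factor. At each such step the oscillation of $Q_{s,t}f/Q_{s,t}\1_D$ contracts, and at the other steps it does not increase. No minorizing measure, eigenfunction, gradient estimate or Harnack inequality is involved. The two estimates on the diffusion that we need are proved below from It\^o's formula and Girsanov's theorem.

The counting step is the only ingredient for which we know no source. The contraction of oscillations of quotients goes back to Hopf~\cite{Ho}, and quotients of solutions are also central in~\cite{HPS}. It is noted in~\cite{CV18} that contraction on average over time suffices. Working on a ball of fixed radius around a maximum point is an idea of~\cite{DMV}. Our coupling is a variant of the coupling by change of measure of Arnaudon, Thalmaier and Wang~\cite{ATW} and Wang~\cite{W}. Our barrier is the classical one from Hopf's boundary lemma~\cite[Lemma~3.4]{GT}, moved along a path as in proofs of the parabolic strong maximum principle.

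\medskip\noindent
Section~\ref{sec:main} contains the statement and Section~\ref{sec:proof} its proof.

\section{Main result}
\label{sec:main}

We write $\phi_D(x)$ for the distance from $x\in D$ to $\partial D$, and $B(x,r)$ for an open ball. Matrices carry the Hilbert--Schmidt norm $\|\cdot\|$, and $\|\mu\|_{TV}=\sup_{\|f\|_\infty\leq1}|\mu(f)|$.

\bigskip\noindent\textbf{Assumption (E).} The functions $\sigma$ (with values in $\R^{d\times d}$), $b$ and $\kappa\geq0$ are Borel, and there are constants $K,c_0>0$ such that, for all $t\geq0$, $x,y\in D$ and $v\in\R^d$,
\begin{enumerate}
\item $\|\sigma(t,x)\|$, $|b(t,x)|$ and $\kappa(t,x)$ are at most $K$;
\item $\|\sigma(t,x)-\sigma(t,y)\|+|b(t,x)-b(t,y)|\leq K|x-y|$;
\item $|\sigma(t,x)v|\geq c_0|v|$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
Under Assumption (E), there are constants $C,\gamma>0$, depending only on $D$, $K$ and $c_0$, such that
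\[
\left\|\frac{\mu_1Q_{s,t}}{\mu_1Q_{s,t}\1_D}-\frac{\mu_2Q_{s,t}}{\mu_2Q_{s,t}\1_D}\right\|_{TV}\leq Ce^{-\gamma(t-s)}
\]
for all $0\leq s\leq t$ and all probability measures $\mu_1,\mu_2$ on $D$.
\end{theorem}

\begin{remark}
Let us compare this statement with~\cite[Theorem~1]{DMV}.
\begin{enumerate}
\item The hypotheses of~\cite{DMV} imply (E), so that theorem is recovered in full. We do not use continuity or periodicity in time, nor the second part of Assumption~(H) of~\cite{DMV}, which concerns the regularity of $|\sigma^*\nabla\phi_D|^2$ near $\partial D$.
\item In~\cite{DMV}, connectedness is implicit in the word ``domain''. It is necessary, since starting points in different components give mutually singular conditional laws at all times.
\end{enumerate}
\end{remark}

\section{Proof of the main result}
\label{sec:proof}

From now on (E) is in force. Constants depend only on $D$, $K$, $c_0$ and the parameters named in each statement. The theorem is a consequence of the following lemma, which is proved in Subsection~\ref{sec:key}.

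\begin{lemma}
\label{lem:key}
\begin{enumerate}
\item[(i)] The functions $Q_{s,t}\1_D$ are positive on $D$, and there is $\theta\in(0,1)$ such that $\|Q_{s,s+2n}\1_D\|_\infty\geq\theta^n$ for all $s\geq0$ and all integers $n\geq0$.
\item[(ii)] For each $\varepsilon\in(0,1)$ there is $\beta\in(0,1)$ such that, for all $s\geq0$ and all Borel $f:D\to[0,1]$,
\[
\|Q_{s,s+2}f\|_\infty\geq\varepsilon\quad\Longrightarrow\quad Q_{s,s+2}f\geq\beta\,Q_{s,s+2}\1_D\ \text{ on }D.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta$ from (i), and $\beta$ from (ii) with $\varepsilon=\theta^2/2$. Fix $s\leq t$ and a Borel function $f$ with $\|f\|_\infty\leq1$. Put $n=\lfloor(t-s)/2\rfloor$ and, for $0\leq k\leq n$,
\[
u_k=Q_{t-2k,t}f,\qquad h_k=Q_{t-2k,t}\1_D.
\]
Let $[m_k,m_k+\omega_k]$ be the smallest closed interval containing the values of $u_k/h_k$, so that $\omega_0\leq2$ and
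\begin{equation}
\label{eq:sandwich}
m_kh_k\leq u_k\leq(m_k+\omega_k)h_k.
\end{equation}
For $k<n$, the positive operator $P_k=Q_{t-2k-2,t-2k}$ maps $u_k$ to $u_{k+1}$ and $h_k$ to $h_{k+1}$. Applying it to~\eqref{eq:sandwich} shows that each interval contains the next one.

Call $k\in\{0,\dots,n-1\}$ \emph{good} if $\|h_{k+1}\|_\infty\geq\theta^2\|h_k\|_\infty$. The $n$ ratios $\|h_{k+1}\|_\infty/\|h_k\|_\infty$ are at most $1$, and their product is $\|h_n\|_\infty\geq\theta^n$. So at least $n/2$ indices are good.

Let $k$ be good, with $\omega_k>0$. The functions
\[
g_1=\frac{u_k-m_kh_k}{\omega_k\|h_k\|_\infty},\qquad g_2=\frac{(m_k+\omega_k)h_k-u_k}{\omega_k\|h_k\|_\infty}
\]
are non-negative, with sum $h_k/\|h_k\|_\infty\leq1$. Since $\|P_kg_1+P_kg_2\|_\infty\geq\theta^2$, we have $\|P_kg_i\|_\infty\geq\varepsilon$ for some $i\in\{1,2\}$. By (ii),
\[
P_kg_i\geq\beta P_k\1_D\geq\beta\,h_{k+1}/\|h_k\|_\infty.
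\]
If $i=1$, this says that $u_{k+1}/h_{k+1}\geq m_k+\beta\omega_k$. If $i=2$, it says that $u_{k+1}/h_{k+1}\leq m_k+(1-\beta)\omega_k$. In both cases $\omega_{k+1}\leq(1-\beta)\omega_k$, which also holds when $\omega_k=0$. Therefore
\[
\omega_n\leq2(1-\beta)^{n/2}.
\]
Finally, integrating~\eqref{eq:sandwich} with $k=n$ against $\mu Q_{s,t-2n}$ shows that $\mu Q_{s,t}f/\mu Q_{s,t}\1_D$ lies in $[m_n,m_n+\omega_n]$ for every probability measure $\mu$. The theorem follows with $C=2(1-\beta)^{-1/2}$ and $\gamma=-\frac14\log(1-\beta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
\label{sec:key}

In Subsection~\ref{sec:coupling} we show that if $Q_{s,s+1}f$ is large at a point, then it is large on a ball. In Subsection~\ref{sec:barrier} we show that the probability of reaching this ball is comparable to the probability of surviving. The two facts are combined in Subsection~\ref{sec:conclusion}.

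Assumption (E) is stable under time shifts, so it suffices to prove both facts for $s=0$. After enlarging $K$, we may also assume that $\sigma$ and $b$ satisfy the first two points of (E) on all of $\R^d$. Indeed, we can replace each of their entries $\psi(t,x)$ by $K\wedge\inf_{y\in D}\{\psi(t,y)+K|x-y|\}$, which changes nothing in $D$. Thus~\eqref{eq:sde} has a pathwise unique strong solution for all times.

\subsubsection{Coupling}
\label{sec:coupling}

\begin{proposition}
\label{prop:coupling}
For each $\eta\in(0,1)$ there is $r\in(0,\eta)$ such that
\[
Q_{s,s+1}f(y)\geq Q_{s,s+1}f(x)-\eta
\]
whenever $s\geq0$, $f:D\to[0,1]$ is Borel, $\phi_D(x)\geq\eta$ and $y\in B(x,r)$.
\end{proposition}

\begin{proof}
Let $0<r<\delta<\eta/2$, to be chosen at the end, and let $X$ solve~\eqref{eq:sde} with $X_0=x$. On $[0,\delta]$, define $U$ by
\[
U_t=\frac{y-x}{\delta}+\int_0^t\frac{\sigma\big(u,X_u+(\delta-u)U_u\big)-\sigma(u,X_u)}{\delta-u}\,dB_u.
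\]
As a function of $U_u$, the integrand is $K$-Lipschitz and vanishes at $0$. So this equation has a unique solution, which is a continuous martingale, and Gronwall's lemma gives $\E|U_\delta|^2\leq e^{K^2}r^2/\delta^2$. The process $Y_t=X_t+(\delta-t)U_t$ satisfies
\[
Y_0=y,\qquad Y_\delta=X_\delta,\qquad dY_t=\sigma(t,Y_t)\,dB_t+\big(b(t,X_t)-U_t\big)\,dt.
\]
Let $\zeta$ be the first time $t\in[0,\delta]$ at which $|X_t-x|\geq\eta/2$ or $|U_t|\geq1$, with $\zeta=\infty$ if there is none. For $t<\zeta$ we have $Y_t\in B(x,\eta)\subset D$. By Doob's inequalities, $\E\sup_{t\leq\delta}|X_t-x|^2\leq10K^2\delta$ and
\begin{equation}
\label{eq:zeta}
\P(\zeta\leq\delta)\leq 40K^2\delta/\eta^2+e^{K^2}r^2/\delta^2.
\end{equation}

We now correct the drift of $Y$ by a change of measure. Set
\[
\xi_t=\1_{t<\zeta}\,\sigma(t,Y_t)^{-1}\big(b(t,Y_t)-b(t,X_t)+U_t\big),\qquad
M=\exp\Big(\int_0^\delta\xi_t\cdot dB_t-\frac12\int_0^\delta|\xi_t|^2\,dt\Big).
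\]
Since $|\xi_t|\leq K':=(2K+1)/c_0$, we have $\E M=1$ and $\E M^2\leq e^{K'^2\delta}$, whence
\begin{equation}
\label{eq:M}
\E|M-1|\leq\big(e^{K'^2\delta}-1\big)^{1/2}.
\end{equation}
By Girsanov's theorem, $\widetilde B_t=B_t-\int_0^t\xi_u\,du$ is a Brownian motion under $M\,d\P$. Up to time $\zeta\wedge\delta$, the process $Y$ solves~\eqref{eq:sde} driven by $\widetilde B$, so it coincides with the solution of that equation started from $y$. On $\{\zeta=\infty\}$, this solution therefore stays in $D$ during $[0,\delta]$ and ends at $X_\delta$. Let $g=Q_{\delta,1}f$, extended by $0$ outside $D$. As $0\leq g\leq1$,
\begin{align*}
Q_{0,1}f(y)=Q_{0,\delta}\,g(y)&\geq e^{-K\delta}\,\E\big[Mg(X_\delta)\1_{\zeta=\infty}\big]\\
&\geq\E g(X_\delta)-K\delta-\E|M-1|-\P(\zeta\leq\delta).
\end{align*}
Moreover, $\E g(X_\delta)\geq Q_{0,\delta}\,g(x)=Q_{0,1}f(x)$. By~\eqref{eq:zeta} and~\eqref{eq:M}, the three error terms add up to at most $\eta$ if we choose first $\delta$ and then $r$ small enough.
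\end{proof}

\subsubsection{Intermediate results}
\label{sec:barrier}

Let $\nu_p$ be the inward unit normal at $p\in\partial D$. As $\partial D$ is compact and $C^2$, there is $R>0$ such that, for all $p\in\partial D$,
\[
B(p+R\nu_p,R)\subset D\qquad\text{and}\qquad B(p-R\nu_p,R)\cap D=\emptyset.
\]
In particular, $\phi_D(p+u\nu_p)=u$ for $0<u\leq R$. Also, $x=p+\phi_D(x)\nu_p$ whenever $p$ is a boundary point nearest to $x\in D$.

\begin{lemma}
\label{lem:barrier}
\begin{enumerate}
\item[(a)] There is $C_1>0$ such that $Q_{s,s+1}\1_D\leq C_1\phi_D$ for all $s\geq0$.
\item[(b)] For each $r\in(0,R]$ there is $c_r>0$ such that $Q_{s,s+1}\1_{B(y,r)}\geq c_r\phi_D$ for all $s\geq0$ and all $y\in D$ with $\phi_D(y)\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both bounds come from one computation. Let $Z$ solve~\eqref{eq:sde} with $Z_0=x\in D$. Let $\rho>0$ and $V\geq0$, and let $z:[0,1]\to\R^d$ be a $V$-Lipschitz path which stays at distance at most $\rho$ from $D$. Put
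\[
\ell=\rho+\diam D,\qquad A=K^2+2(K+V)\ell,\qquad\lambda=2A/(c_0\rho)^2,
\]
and set $W_t=Z_t-z(t)$ and $G_t=e^{-\lambda|W_t|^2}$. For $t<\tau\wedge1$ we have $|W_t|\leq\ell$. We also have $|\sigma^*W_t|\geq c_0|W_t|$, because $\sigma$ and $\sigma^*$ have the same singular values. By It\^o's formula, $G_t-\int_0^ta_u\,du$ is a martingale, where, for almost every $t<\tau\wedge1$,
\begin{equation}
\label{eq:drift}
a_t=\lambda G_t\Big(2\lambda|\sigma^*W_t|^2-\|\sigma\|^2-2W_t\cdot\big(b-z'(t)\big)\Big)\geq\lambda AG_t\Big(\frac{4|W_t|^2}{\rho^2}-1\Big).
\end{equation}
Here $\sigma$ and $b$ are evaluated at $(t,Z_t)$. In what follows, $p$ is a boundary point nearest to $x$.

\medskip\noindent\textit{Proof of (a).}
Take $\rho=R$, $V=0$ and $z\equiv p-R\nu_p$. Then $|W_0|=R+\phi_D(x)$, and $|W_t|\geq R$ up to time $\tau\wedge1$. So~\eqref{eq:drift} gives $a_t\geq3\lambda Ae^{-\lambda\ell^2}$, and
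\[
3\lambda Ae^{-\lambda\ell^2}\,\E[\tau\wedge1]\leq\E G_{\tau\wedge1}-G_0\leq e^{-\lambda R^2}-e^{-\lambda(R+\phi_D(x))^2}\leq\sqrt\lambda\,\phi_D(x).
\]
This proves (a), since $Q_{0,1}\1_D(x)\leq\P(\tau>1)\leq\E[\tau\wedge1]$.

\medskip\noindent\textit{Proof of (b).}
We slide a small ball from $x$ to $y$ inside $D$. Cover the compact set $F=\{\phi_D\geq r\}$ by finitely many balls of radius $r/2$ centred in $F$. As $D$ is connected, we can join each pair of centres by a polygonal line in $D$. This gives $\rho\in(0,r/2]$ and $L<\infty$, depending only on $D$ and $r$, such that any two points of $F$ are joined by a polygonal line of length at most $L$ on which $\phi_D\geq\rho$.

If $x\in F$, we follow such a line from $x$ to $y$. Otherwise we go straight from $p+(\phi_D(x)\vee\rho)\nu_p$ to $p+r\nu_p\in F$, and then follow such a line to $y$. In both cases we obtain a $V$-Lipschitz path $z:[0,1]\to D$, with $V=L+r$, such that
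\[
B(z(t),\rho)\subset D\ \text{ for all }t,\qquad z(1)=y,\qquad\rho-|x-z(0)|=\phi_D(x)\wedge\rho.
\]

Let $\zeta$ be the first time $t\in[0,1]$ at which $|W_t|=\rho$, with $\zeta=\infty$ if there is none, and set $H_t=G_t-e^{-\lambda\rho^2}$. For $t<\zeta$ we have $Z_t\in D$ and $0<H_t\leq1$. By~\eqref{eq:drift}, $a_t\geq0$ when $|W_t|\geq\rho/2$. When $|W_t|<\rho/2$, we have $a_t\geq-\lambda A$ and $H_t\geq e^{-\lambda\rho^2/4}-e^{-\lambda\rho^2}$. In both cases
\[
a_t\geq-\Lambda H_t,\qquad\text{where }\Lambda=\lambda A\big/\big(e^{-\lambda\rho^2/4}-e^{-\lambda\rho^2}\big).
\]
Hence $e^{\Lambda t}H_t$, stopped at $\zeta$, is a submartingale on $[0,1]$. It vanishes at time $\zeta$ if $\zeta\leq1$, so
\[
e^{\Lambda}\,\P(\zeta=\infty)\geq H_0\geq\lambda e^{-\lambda\rho^2}\big(\rho^2-|W_0|^2\big)\geq\lambda\rho\,e^{-\lambda\rho^2}\big(\phi_D(x)\wedge\rho\big).
\]
On $\{\zeta=\infty\}$ we have $\tau>1$ and $Z_1\in B(y,r)$. Thus $Q_{0,1}\1_{B(y,r)}(x)\geq e^{-K}\,\P(\zeta=\infty)$. This proves (b), since $\phi_D(x)\wedge\rho\geq\rho\,\phi_D(x)/\diam D$.
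\end{proof}

\subsubsection{Conclusion of the proof of Lemma~\ref{lem:key}}
\label{sec:conclusion}

\noindent\textit{Proof of (i).}
Choose $y$ with $\phi_D(y)=R$ and put $r=R/2$. By Lemma~\ref{lem:barrier}(b), $Q_{s,s+1}\1_{B(y,r)}\geq c_r\phi_D\geq rc_r\1_{B(y,r)}$ for all $s\geq0$. By iteration, for every integer $m\geq1$,
\[
Q_{s,s+m}\1_D\geq Q_{s,s+m}\1_{B(y,r)}\geq(rc_r)^{m}\,\phi_D/r.
\]
As $Q_{s,t}\1_D$ is non-increasing in $t$, it is positive for all $t\geq s$. Evaluating at $y$ gives (i) with $\theta=(rc_r)^2\wedge\frac12$.

\medskip\noindent\textit{Proof of (ii).}
Suppose that $\|Q_{s,s+2}f\|_\infty\geq\varepsilon$, and let $g=Q_{s+1,s+2}f$. Since $\|g\|_\infty\geq\|Q_{s,s+1}g\|_\infty\geq\varepsilon$, there is $x\in D$ with $g(x)\geq\varepsilon/2$. By Lemma~\ref{lem:barrier}(a), $\phi_D(x)\geq\varepsilon/(2C_1)$. Let $r$ be given by Proposition~\ref{prop:coupling} for
\[
\eta=\min\{\varepsilon/4,\ \varepsilon/(2C_1),\ R\}.
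\]
This radius does not depend on $s$, $f$ or $x$, and $g\geq\varepsilon/4$ on $B(x,r)$. The two parts of Lemma~\ref{lem:barrier} now give
\[
Q_{s,s+2}f\geq\frac{\varepsilon}{4}\,Q_{s,s+1}\1_{B(x,r)}\geq\frac{\varepsilon c_r}{4}\,\phi_D\geq\frac{\varepsilon c_r}{4C_1}\,Q_{s,s+1}\1_D\geq\frac{\varepsilon c_r}{4C_1}\,Q_{s,s+2}\1_D.
\]
So (ii) holds with $\beta=\frac{\varepsilon c_r}{4C_1}\wedge\frac12$. This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{ATW}
M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang.
Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below.
\emph{Bull. Sci. Math.} 130 (2006), 223--233.

\bibitem{CCV}
N.~Champagnat, K.~A.~Coulibaly-Pasquier and D.~Villemonais.
Criteria for exponential convergence to quasi-stationary distributions and applications to multi-dimensional diffusions.
In \emph{S\'eminaire de Probabilit\'es XLIX}, Springer, 2018. arXiv:1603.07909.

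\bibitem{CV16}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution and $Q$-process.
\emph{Probab. Theory Related Fields} 164 (2016), 243--283.

\bibitem{CV18}
N.~Champagnat and D.~Villemonais.
Uniform convergence of penalized time-inhomogeneous Markov processes.
\emph{ESAIM Probab. Stat.} 22 (2018), 129--162.

\bibitem{DMV}
P.~Del Moral and D.~Villemonais.
Exponential mixing properties for time inhomogeneous diffusion processes with killing.
\emph{Bernoulli} 24 (2018). arXiv:1412.2627.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.
Springer, 1983.

\bibitem{Ho}
E.~Hopf.
An inequality for positive linear integral operators.
\emph{J. Math. Mech.} 12 (1963), 683--692.

\bibitem{Hu}
J.~H\'uska.
Exponential separation and principal Floquet bundles for linear parabolic equations on general bounded domains: nondivergence case.
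\emph{Trans. Amer. Math. Soc.} 360 (2008), 4639--4679.

\bibitem{HPS}
J.~H\'uska, P.~Pol\'a\v{c}ik and M.~V.~Safonov.
Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 711--739.

\bibitem{PW}
E.~Priola and F.-Y.~Wang.
Gradient estimates for diffusion semigroups with singular coefficients.
\emph{J. Funct. Anal.} 236 (2006), 244--264.

\bibitem{V}
D.~Villemonais.
Uniform tightness for time-inhomogeneous particle systems and for conditional distributions of time-inhomogeneous diffusion processes.
\emph{Markov Process. Related Fields} 19 (2013).

\bibitem{W}
F.-Y.~Wang.
Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds.
\emph{Ann. Probab.} 39 (2011), 1449--1467.

\end{thebibliography}

\end{document}
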